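# Erase, shift, recolor: a short proof of the definable Kőnig theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowen and Weilacher proved that every bipartite Borel graph $G$ of finite asymptotic separation index satisfies $\chi'_B(G)\le\Delta(G)+\operatorname{asi}(G)$. We give a simpler proof, which repeats one operation $\operatorname{asi}(G)+1$ times: erase the colors lying below a slowly varying threshold, add $1$ to the surviving colors, and recolor the resulting finite pieces. The same argument proves the generalization to perfect graphs due to Qian and Weilacher.

## 1. Introduction

Let $G$ be a locally finite Borel graph on a Polish space $X$, with path distance $d$ and maximum degree $\Delta(G)$. Let $G^{\le r}$ be the graph joining distinct points at distance at most $r$. The *asymptotic separation index* $\operatorname{asi}(G)$, introduced in [5], is the least $s$ such that, for every $r$, there are Borel sets $U_0,\dots,U_s$ covering $X$ for which every induced graph $G^{\le r}[U_j]$ has finite components.

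Colorings are always proper, and colors are positive integers. We write $\chi'_B(G)$ for the least number of colors in a Borel edge coloring of $G$. *Bipartite* means having no odd cycles; no Borel bipartition is assumed.

**Theorem 1** (Bowen–Weilacher [3]). *If $G$ is a locally finite bipartite Borel graph with $\operatorname{asi}(G)<\infty$, then*
$$\chi'_B(G)\le\Delta(G)+\operatorname{asi}(G).$$

### Previous work

Write $\Delta=\Delta(G)$ and $s=\operatorname{asi}(G)$. The proof in [3], which is the simplest I know of, has three stages.

1. It constructs $s\Delta$ barrier sets $S_i^j$. It shows that they are suitably spaced, that their neighborhoods have finite components, and that deleting $\bigcup_j S_i^j$ leaves finite components for each $i$.
2. It lowers the maximum degree $\Delta$ times, each time removing one Borel matching off the barriers and $s$ Borel matchings near them.
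3. It uses the spacing to merge the $s\Delta$ matchings near the barriers into $s$ color classes.

Qian and Weilacher [13, §§3.3–3.4], building on Kierstead's work in computable combinatorics [9], use the same scheme for two generalizations. One concerns vertex colorings of perfect graphs, and the other concerns edge colorings of arbitrary multigraphs. The barrier method also appears in recent work of Murray [11, Lemma 3.3]. Using a Borel local lemma, Bernshteyn and Weilacher [1] obtain a bound asymptotic to $\Delta$ and independent of $s$, but this does not yield Theorem 1.

### What is new

The contribution of this note is a proof of Theorem 1 that needs no barriers, no Borel degree reduction, and no merging of matchings. It processes $U_0,\dots,U_s$ in turn and colors one graph with finite components for each. Compatibility with the earlier colors is a single chain of inequalities, (3) below.

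For finite $\Delta$, the coloring produced satisfies the sharper local bound
$$c(xy)\le\max\{\deg_G x,\deg_G y\}+\operatorname{asi}(G)\qquad\text{for every edge }xy. \tag{1}$$

We use the same two classical results as [3].

* **Kőnig's theorem** [10]. A finite bipartite graph of maximum degree $D$ has an edge coloring with $D$ colors.
* **The Lusin–Novikov theorem** [7, Theorem 18.10]. A Borel subset of a product of Polish spaces with countable vertical sections has Borel projection and is a countable union of graphs of Borel partial functions.

The second is needed only for routine definability. It makes the distance to a Borel set a Borel function, and it makes canonical choices on finite components Borel (see [12, §5]).

Section 2 contains the entire proof. Section 3 is supplementary.

## 2. The proof

We use Kőnig's theorem in its local form. For finite graphs this form is known: it is a special case of a result of Borodin, Kostochka and Woodall [2], as noted in [4]. It also has the following direct proof.

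**Lemma 2.** *Every bipartite Borel graph $F$ with finite components has a Borel edge coloring $a$ such that $a(xy)\le\max\{\deg_F x,\deg_F y\}$ for every edge $xy$.*

*Proof.* For finite $F$, induct on the maximum degree $D$, the case $D=0$ being trivial. By Kőnig's theorem, $F$ has an edge coloring with $D$ colors. Fix one color class; it covers every vertex of degree $D$. Assign the color $D$ to those edges of this class that have an endpoint of degree $D$. The rest of $F$ has maximum degree less than $D$, so by induction it has a coloring as required, with colors less than $D$.

In general, fix a Borel linear order on the edges and use the lexicographically least such coloring on each component. ∎

*Proof of Theorem 1.* Every locally finite Borel graph has a Borel edge coloring with countably many colors [8, §4], so assume that $\Delta=\Delta(G)$ is finite. Let $s=\operatorname{asi}(G)$, and cover $X$ by Borel sets $U_0,\dots,U_s$ such that each $G^{\le4\Delta}[U_j]$ has finite components.

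Start with no edges colored, and perform the following round for $U=U_0,\dots,U_s$ in turn. Let $c$ be the current Borel partial edge coloring.

**Erase.** Define the threshold
$$h(x)=\Delta+\frac{1-d(x,U)}2,$$
with $h(x)=-\infty$ if no path joins $x$ to $U$. Let $F$ be the Borel graph formed by all edges meeting $U$, together with all colored edges $xy$ such that $c(xy)\le\min\{h(x),h(y)\}$. These are the edges we will color afresh. Every endpoint $x$ of an edge of $F$ satisfies
$$\deg_F x\le h(x). \tag{2}$$
Indeed, if $d(x,U)\le1$, then $h(x)\ge\Delta$. Otherwise, the edges of $F$ at $x$ have distinct colors, all at most $h(x)$.

In particular, such an $x$ has $h(x)\ge1$, so $d(x,U)\le2\Delta-1$. Choose a nearest point of $U$ for each such $x$. The points chosen for adjacent vertices are at distance less than $4\Delta$. Thus each component of $F$ lies within distance $2\Delta$ of a single component of $G^{\le4\Delta}[U]$, and so is finite.

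**Shift and recolor.** Add $1$ to the color of every colored edge outside $F$, and give $F$ the coloring $a$ from Lemma 2. The result is Borel. To see that it is proper, we need only compare an edge $xy\in F$ with a colored edge $xz\notin F$. Since $h$ changes by at most $\frac12$ along an edge, (2) and the definition of $F$ give
$$a(xy)\ \le\ \max\{h(x),h(y)\}\ \le\ \min\{h(x),h(z)\}+1\ <\ c(xz)+1. \tag{3}$$
This completes the round.

Every edge $xy$ meets some $U_j$, so it is colored from that round on. The last time it belongs to $F$, it receives a color at most $\max\{\deg_G x,\deg_G y\}\le\Delta$. After that, its color increases by $1$ at most $s$ times. This proves (1) and the theorem. ∎

## 3. Complements

### The bounds $\Delta+1$

The other results of [3] follow from Theorem 1 exactly as they do there. A locally finite Borel graph is known to have asymptotic separation index at most $1$:

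* on an invariant comeager Borel set;
* on an invariant $\mu$-conull Borel set, if it is $\mu$-hyperfinite for the Borel probability measure $\mu$;
* everywhere, if all its components have two ends.

These facts go back to Conley and Miller [6] and to work of Miller on ends; see [5, Theorem 4.8] and [13, §2.2]. So a bipartite Borel graph of finite maximum degree $\Delta$ always has a Baire measurable $(\Delta+1)$-edge coloring. It has a $\mu$-measurable one if it is $\mu$-hyperfinite, and a Borel one if all its components have two ends.

### Perfect graphs

Call a graph *perfect* if each of its finite induced subgraphs has chromatic number equal to its clique number. Let $\omega_G(v)$ be the largest size of a clique of $G$ containing $v$. The bound $k+s$ below is due to Qian and Weilacher [13, §3.3], and its computable analogue, with $k+1$ colors, is due to Kierstead [9].

**Theorem 3.** *Let $G$ be a locally finite perfect Borel graph with clique number $k<\infty$ and $\operatorname{asi}(G)=s<\infty$. Then $G$ has a Borel vertex coloring $c$ with $c(v)\le\omega_G(v)+s\le k+s$ for every vertex $v$.*

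*Proof.* First, every finite perfect graph $F$ has a vertex coloring $a$ with $a(v)\le\omega_F(v)$ for all $v$. To see this, let $D\ge 1$ be the clique number of $F$, and fix one class of a $D$-coloring. It meets every clique of size $D$. Assign the color $D$ to those of its vertices that lie in such a clique, delete them, and induct. As in Lemma 2, this gives a Borel coloring with the same bound whenever $F$ is a perfect Borel graph with finite components.

Cover $X$ by Borel sets $U_0,\dots,U_s$ such that each $G^{\le4k}[U_j]$ has finite components. Start with no vertices colored. For $U=U_0,\dots,U_s$ in turn, let $c$ be the current Borel partial coloring, and put
$$h(v)=k-\tfrac12d(v,U),\qquad W=U\cup\{v\in\operatorname{dom}c:\ c(v)\le h(v)\}.$$
Every point of $W$ is within distance $2k-2$ of $U$, so $F=G[W]$ has finite components as before. Give $F$ the coloring $a$ from the previous paragraph, and add $1$ to all colors outside $W$.

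Every nonempty clique $K\subseteq W$ contains a vertex $w$ with $|K|\le h(w)$. Indeed, take $w\in K\cap U$ if possible, and otherwise take the vertex of $K$ with the largest old color. Hence each $v\in W$ satisfies $a(v)\le h(w)$ for some $w$ equal or adjacent to $v$. If $u\notin W$ is a colored neighbor of $v$, then $d(u,w)\le2$, so
$$a(v)\le h(w)\le h(u)+1<c(u)+1.$$
The new coloring is therefore proper.

Every vertex $v$ belongs to $W$ in some round. In the last such round it receives a color at most $\omega_G(v)$, and afterwards its color increases by $1$ at most $s$ times. ∎
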